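\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\DR}{\mathcal D^{\R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

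\title[Real curves and superabundant tropical curves]{Real Curves in Toric Varieties and Superabundant Tropical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count real curves in toric varieties near the tropical limit, allowing the tropical curves to be superabundant. In genus one and in every dimension, we obtain an explicit formula in terms of linear algebra modulo two. In arbitrary genus the count is still a sum of twisted real lattice indices, although over an index set that we do not make explicit. We show that the description found in genus one fails in each genus $g\geq 2$: the lifts of a single tropical curve can then form the spectrum of any number field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Mikhalkin \cite{Mi} showed that complex and real curves in toric surfaces can be counted by plane tropical curves. In higher dimension, complex rational curves were treated by Nishinou--Siebert \cite{NS} and real rational curves by Tyomkin \cite{Ty}. In positive genus, the cycles of a tropical curve may impose dependent conditions on its edge lengths. Such a curve is called \emph{superabundant}. Arg\"uz--Bousseau \cite[Theorem 1.1]{AB} gave a real correspondence theorem in any genus and dimension, under the hypothesis that every tropical curve matching the constraints is trivalent and non-superabundant. This hypothesis can fail already for elliptic curves meeting the boundary of a toric threefold in four points (Example \ref{ex}).

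Over $\C$, superabundance is now well understood in genus one. The realizability problem was studied by Speyer \cite{Sp}, Nishinou \cite{Ni} and Ranganathan--Santos-Parker--Wise \cite{RSW}, and the moduli space of the resulting \emph{well-spaced} tropical curves by Torchiani \cite{To}. Recently Cela--Koyama \cite{CK} proved a correspondence theorem for complex elliptic curves in all dimensions. These results do not say which lifts are real. To our knowledge, no real correspondence theorem in dimension at least three covers superabundant curves.

This paper gives such a theorem in genus one, and examines how much of it survives in higher genus.

\subsection{Main results}
Let $M=\Z^n$ and $T=M\otimes\Gm$. We write $c^v\in T$ for the value at $c$ of the cocharacter $v\in M$, and $T_L$ for the subtorus given by a saturated sublattice $L\subset M$. The enumerative problem depends on the following data.
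\begin{itemize}
\item A genus $g\geq0$.
\item A degree $\Delta$, that is, a nonempty multiset of $|\Delta|$ nonzero vectors of $M$ with sum zero.
\item A tuple $\bA$ of $\ell\geq1$ affine subspaces $A_j=a_j+L_j\otimes\Q$ of $M_\Q$, with $L_j\subset M$ saturated. We require the lattice $Q=\bigoplus_jM/L_j$ to have rank
\[
D=(n-3)(1-g)+|\Delta|+\ell,
\]
and we denote by $a\in Q_\Q$ the class of $(a_j)_j$.
\item A tuple $\bP$ of $\ell$ points $P_j\in T(\R)$. We denote by $P$ its image in $Q\otimes\R^\times$, and by $\sgn P\in Q/2Q$ the sign of $P$, written additively.
\end{itemize}
For $t>0$, a \emph{solution} is an isomorphism class of tuples $(C,x_1,\dots,x_\ell,\varphi)$. Here $C$ is a smooth connected projective curve of genus $g$, the $x_j\in C$ are distinct points, and $\varphi\colon C\dashrightarrow T$ is a rational map whose nonzero vectors of vanishing orders form the multiset $\Delta$ and which satisfies
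\[
\varphi(x_j)\in t^{a_j}P_j\cdot T_{L_j}\qquad(1\leq j\leq\ell).
\]
If the vectors of $\Delta$ lie on rays of the fan of a toric variety, these are the torically transverse maps with smooth domain matching the incidence conditions of \cite{AB}. Let $N^\R_t$ be the number of isolated solutions which are real. For integral $a_j$, negative values of $t$ are covered by replacing $P_j$ with $(-1)^{a_j}P_j$.

For a map of lattices $\cT\colon\Lambda\to\Lambda'$ and $\sigma\in\Lambda'/2\Lambda'$, put
\[
\DR(\cT,\sigma)=\sharp\{x\in\Lambda/2\Lambda\mid \cT x=\sigma\}.
\]
For an inclusion of finite index this is the twisted real lattice index of \cite{AB}.

Let $g=1$. We may assume that $\Delta$ spans $M_\Q$: otherwise every component of the space of maps has dimension greater than $D$, and no solution is isolated. In \S\ref{sec:trop} we say what it means for $\bA$ to be \emph{general}; this is a combinatorial condition that holds for $a$ outside finitely many hyperplanes. We also define a finite set $\mathfrak T(\bA)$ of tropical curves matching $\bA$. A curve $h\in\mathfrak T(\bA)$ is \emph{folded} if one of its automorphisms reflects its cycle. Its real multiplicity is
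\begin{equation}\label{eq:mult}
\Mult^\R_{\bP}(h)=
\begin{cases}
\Mult^{\rm split}_{\bP}(h)&\text{if $h$ is not folded,}\\[2pt]
\frac12\big(\Mult^{\rm split}_{\bP}(h)+\Mult^{\rm fold}_{\bP}(h)\big)&\text{if $h$ is folded.}
\end{cases}
\end{equation}
The split term is zero or a single index $\DR$ (Definition \ref{def:split}). The folded term is a sum of such indices over certain lattice points of a parallelepiped (Definition \ref{def:fold}).

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:A}
Let $g=1$, let $\Delta$ span $M_\Q$, and let $\bA$ be general. For every $\bP$ and every sufficiently small $t>0$, there are finitely many solutions, and
\[
N^\R_t=\sum_{h\in\mathfrak T(\bA)}\Mult^\R_{\bP}(h).
\]
\end{theorem}

The curves $h$ may be superabundant and may have vertices of high valence. This has three effects on the real count. The linear relations expressing well-spacedness order the edges at each vertex, and this order enters the signs. Two parallel ends may be exchanged by complex conjugation. Finally, conjugation may reflect the cycle, although all the constraints are real. In Example \ref{ex}, for suitable signs, all the real lifts are of this last kind.

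The proof uses the Tate uniformization, as in \cite{Sp}, and orders the vertices by their distance to the cycle, as in \cite{RSW}. In logarithmic coordinates the obstruction equations are linear. We solve them exactly, and what remains is a small perturbation of a binomial system.

One would like to have the same theorem in all genera. The general shape of the formula does persist, as a consequence of resolution of singularities.

\begin{theorem}[=Theorem \ref{thm:all}]\label{thm:B}
For every $(g,\Delta,\ell)$ there are finitely many families of tropical curves $h_\beta(\lambda)$, $\lambda\in\Q_{>0}^D$, and vectors $\epsilon_\beta\in(M/2M)^\ell$, with the following property. For any $(L_j)$, the positions of the marked legs of $h_\beta$ define a lattice map $\cT_\beta\colon\Z^D\to Q$. For $a$ outside finitely many hyperplanes, for every $\bP$ and for small $t>0$,
\[
N^\R_t=\sum_{(\beta,\lambda)\,:\,h_\beta(\lambda)\text{ matches }\bA}\DR(\cT_\beta,\epsilon_\beta+\sgn P).
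\]
\end{theorem}

This statement does not identify the families $h_\beta$, and there is an arithmetic obstacle to doing so in the manner of Theorem \ref{thm:A}. Suppose that all $P_j=1$. Then $\Aut(\C)$ permutes the \emph{lifts} of a tropical curve, that is, the solutions over the field of Puiseux series which tropicalize to it. In genus one the lifts correspond to solutions of binomial equations with cyclotomic coefficients, so the action factors through a solvable group.

\begin{theorem}[=Theorem \ref{thm:univ}]\label{thm:C}
Take all $P_j=1$.
\begin{enumerate}
\item[(i)] Let $g\geq2$ and let $F$ be a number field. There are $n$, $\Delta$ and $(L_j)$ such that, for a Zariski dense set of $a$, some tropical curve of genus $g$ has only isolated lifts, and these are in $\Aut(\C)$-equivariant bijection with the embeddings $F\to\C$. In particular, its real lifts correspond to the real embeddings.
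\item[(ii)] Let $n=3$, and let $\gamma\in\Aut(\C)$ be nontrivial on $\overline\Q$. There are $g$, $\Delta$ and $(L_j)$ such that, for a Zariski dense set of $a$, some isolated lift is moved by $\gamma$.
\end{enumerate}
\end{theorem}

Thus no description of the lifts by radicals holds in any genus $g\geq2$, and a formula for real multiplicities in that genus has to count the real roots of an arbitrary irreducible rational polynomial. The idea of encoding arithmetic in a configuration of points goes back to von Staudt and Mn\"ev \cite{Mn}. Cartwright \cite{Ca} applied it to the lifting of tropical divisors.

\subsection{Future directions}
In Theorem \ref{thm:C}, one of $g$ and $n$ is unbounded. We do not have explicit real multiplicities for a fixed pair such as $(g,n)=(2,3)$. We also do not treat pairs of conjugate constraints; for toric surfaces, see \cite{Sh,SS}.

\subsection{Plan of the paper}
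In \S\ref{sec:prelim} we pass to Puiseux series. In \S\ref{sec:trop} we study tropical curves of genus one and define their real multiplicities. Their lifts are described in \S\ref{sec:tate}, and the real ones are counted in \S\ref{sec:main}. Theorems \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:all} and \S\ref{sec:univ}.

\section{Tropical curves and Puiseux series}\label{sec:prelim}

Let $K=\bigcup_e\C(\!(t^{1/e})\!)$. For $x\in K^\times$, or for a $K$-point $x$ of a torus, we write $\nu(x)$ for the valuation and $\hat x$ for the leading coefficient. The group $\Aut(\C)$, and in particular complex conjugation, acts on $K$ through the coefficients. Solutions over $K$ are defined as above, with $t$ now the variable.

A \emph{tropical curve} is a map $h\colon\Gamma\to M_\R$ from the metric dual graph of a stable pointed curve, which is affine on each edge, has integral slopes $v_E\in M$, and is balanced. Edges may be contracted and their images may overlap. The set $I$ of legs consists of the contracted \emph{marked legs} $1,\dots,\ell$ and of the \emph{ends}, whose outgoing slopes $v_i$ form $\Delta$. Isomorphisms respect the labels of the marked legs, while the ends are unlabelled. The curve \emph{matches} $\bA$ if it sends the leg $j$ into $A_j$ for all $j$.

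Being harmonic, $h$ is determined up to translation by $\Gamma$ and the $v_i$. Each coordinate of the slopes is a flow without oriented cycles, so it is bounded in terms of $\Delta$. Hence there are finitely many combinatorial types.

A solution over $K$ has special points $x_i$, $i\in I$, namely the marked points and the points where $\varphi$ is not defined. Its \emph{tropicalization} is the map $\nu\circ\varphi$ on the skeleton of $(C,(x_i))$; see \cite{BPR}. It is a tropical curve matching $\bA$.

\begin{lemma}\label{lem:transfer}
Suppose that the isolated solutions over $K$ have no nontrivial automorphisms. Then, for small $t>0$, $N^\R_t$ is the number of those fixed by conjugation. If all solutions over $K$ are isolated, the same is true for small $t>0$.
\end{lemma}

\begin{proof}
The solutions form a Deligne--Mumford stack of finite type over $\R[t^{\pm1/e}]$, for some $e$. After removing finitely many points of the base, its reduced quasi-finite locus is a finite \'etale scheme, and it is the whole reduced stack if the generic fibre is finite. Its $K$-points are given by convergent Puiseux series. Evaluation at small $t>0$ is a bijection onto the fibre and commutes with conjugation. A solution without automorphisms which is isomorphic to its conjugate has a unique real structure.
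\end{proof}

We use the same letter for a map of lattices and for the induced map of tori.

\begin{lemma}\label{lem:hensel}
Let $\Psi\colon\Lambda\to\Lambda'$ be an inclusion of lattices of finite index, let $\lambda\in\Lambda_\Q$, and let $P'\in\Lambda'\otimes\C^\times$. Consider points $X\in\Lambda\otimes K^\times$ of valuation $\lambda$. Let $U(X)\in\Lambda'\otimes K^\times$ be given by complex power series in finitely many monomials in $X$ of positive valuation, with constant term $U^0\in\Lambda'\otimes\C^\times$. Then $X\mapsto\hat X$ is a bijection between the solution sets of
\[
\Psi(X)\,U(X)=t^{\Psi(\lambda)}P'\qquad\text{and}\qquad\Psi(\hat X)\,U^0=P'.
\]
If $U^0$ and $P'$ are real, the second equation has $\DR(\Psi,\sgn U^0+\sgn P')$ real solutions.
\end{lemma}

\begin{proof}
Substitute $X=t^\lambda X_0$. For every sufficiently divisible $e$, this gives an equation over $\C[\![t^{1/e}]\!]$ whose reduction is the second equation. An isogeny of complex tori is \'etale, so Hensel's lemma applies. For the last claim, write $\R^\times=\{\pm1\}\times\R_{>0}$ and note that $\Psi$ is bijective on the positive parts.
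\end{proof}

\section{Real multiplicities of tropical curves of genus one}\label{sec:trop}

In \S\S\ref{sec:trop}--\ref{sec:main} we assume that $g=1$ and that $\Delta$ spans $M_\Q$. Then $D=|I|$.

\subsection{Levels}
The \emph{core} of $\Gamma$ is its cycle or its vertex of genus one. If it is a cycle, we orient it and call its vertices $V_0,\dots,V_{k-1},V_k=V_0$. The edge from $V_{m-1}$ to $V_m$ has length $l_m$ and slope $u_m$, and we put $u_0=u_k$. Let $W\subset M$ be the saturation of the span of the $u_m$. If the core is a vertex $V_0$, we put $k=0$ and $W=0$.

All other edges, including the legs, are oriented away from the core. Those leaving a vertex of the core are the \emph{branches}. Let $I_E$ be the set of legs whose path from the core uses $E$, so that $v_E=\sum_{i\in I_E}v_i$. The path to the leg $i$ starts at $V_{m(i)}$, where $m(i)=0$ for the vertex $V_0$. We number the vertices so that $m(1)=0$. For a cycle, balancing gives
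\begin{equation}\label{eq:um}
u_m=u_k+\sum_{m(i)\geq m}v_i .
\end{equation}

Let $0=r_0<r_1<\dots<r_s$ be the distances from the vertices to the core. The vertices at distance $r_b$ form the \emph{level} $b$. Put $W_{-1}=W_\Q$, and let $W_b$ be spanned by $W_{b-1}$ and the slopes of the edges leaving level $b$. Thus $W_s=M_\Q$. Let $H_b$ be the space of $\Q$-valued functions on the edges leaving level $b$, modulo the functions which are constant at each vertex. By balancing we have a surjection
\[
H_b\longrightarrow W_b/W_{b-1},\qquad\eta\longmapsto\sum_E\eta(E)v_E .
\]
Let $R_b$ be its kernel. Since $\sum_b\dim H_b=|I|-\max(k,1)$, we have
\begin{equation}\label{eq:dim}
\sum_{b=0}^s\dim R_b=D-\max(k,1)-n+\rk W.
\end{equation}
An element of $H_b$ is \emph{separating} if, at every vertex of level $b$, it takes distinct values on the outgoing edges.

For a marked leg $j$ and $b\geq1$, let $w_{j,b}$ be the sum of the $v_i$ over the legs $i$ whose path separates from that of $j$ at level $b$. Define
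\begin{align*}
\Psi_h\colon M\oplus\Z^k\oplus\Z^s&\longrightarrow W\oplus Q,\\
(c,l',r')&\longmapsto\Big(\sum_ml'_mu_m,\ \Big(c+\sum_{m\leq m(j)}l'_mu_m+\sum_br'_bw_{j,b}\Big)_j\Big).
\end{align*}
At the point $\lambda_h=(h(V_0),(l_m),(r_b))$, the first component vanishes and the others are the positions of the marked legs. So $h$ matches $\bA$ if and only if $\Psi_h(\lambda_h)=(0,a)$.

\begin{definition}
The curve $h$ is \emph{admissible} if $R_b$ contains a separating element for every $b\geq1$. It is \emph{nondegenerate} if moreover $\Psi_h\otimes\Q$ is surjective. We denote by $\mathfrak T(\bA)$ the set of admissible curves matching $\bA$, and we call $\bA$ \emph{general} if all of them are nondegenerate.
\end{definition}

Admissibility is the form of well-spacedness that we need; compare \cite{Sp,Ni,RSW,To}.

\begin{lemma}\label{lem:general}
If $h$ is nondegenerate, then its core is a cycle, $\Psi_h\otimes\Q$ is bijective, $R_0=0$, and $\dim R_b=1$ for $b\geq1$. If $\bA$ is general, then $\mathfrak T(\bA)$ is finite. For $a$ outside finitely many hyperplanes, $\bA$ is general.
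\end{lemma}

\begin{proof}
By \eqref{eq:dim}, the rank of the target of $\Psi_h$ minus the rank of its source equals
\[
(\max(k,1)-k)+\dim R_0+\sum_{b\geq1}(\dim R_b-1).
\]
For admissible $h$ every term is nonnegative, which proves the first claim. The map $\Psi_h$ depends only on the combinatorial type and its levels, for which there are finitely many possibilities. This gives finiteness. Finally, the first component of $\Psi_h\otimes\Q$ is surjective. So if $\Psi_h\otimes\Q$ is not surjective, its image meets $0\oplus Q_\Q$ in a proper subspace.
\end{proof}

\subsection{Automorphisms}
Let $h$ be nondegenerate. Then every nonzero element of $R_b$, $b\geq1$, is separating. Injectivity of $\Psi_h$ shows that
\begin{equation}\label{eq:inj}
\text{every $u_m$ is nonzero, and for each $b\geq1$ some $w_{j,b}$ is nonzero.}
\end{equation}
A \emph{fork} is a vertex off the cycle with exactly three outgoing edges, two of which are ends $E,E'$ of equal slope. The difference of indicator functions $1_E-1_{E'}$ then spans $R_b$. Hence a fork is alone in its level, and the pair $\{E,E'\}$ is unique. Let $G\subset\Aut(h)$ be generated by the exchanges of these pairs. It has order $2^f$, where $f$ is the number of forks.

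\begin{lemma}\label{lem:aut}
Let $h$ be nondegenerate.
\begin{enumerate}
\item[(i)] Each marked leg is attached to a trivalent vertex whose two other edges are not contracted.
\item[(ii)] If $h$ is not folded, then $\Aut(h)=G$.
\item[(iii)] If $h$ is folded, then $k=2p$, $u_{k+1-m}=-u_m$, and $u_1,\dots,u_p$ are linearly independent. Each $V_m$ other than $V_0,V_p$ has a single branch, which is an end. Moreover $\Aut(h)=G\times\langle\iota\rangle$, where $\iota$ reflects the cycle and fixes the trees attached to $V_0$ and $V_p$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
If the marked leg $j$ leaves level $b$, then $1_j\in R_b$. If $b=0$, then $R_0=0$ shows that $j$ is the only branch at its vertex. If $b\geq1$, then $1_j$ is separating, so the vertex is trivalent and alone in its level. In both cases \eqref{eq:inj} gives (i).

Let $\gamma$ be an automorphism, and let $E$ be an edge leaving a vertex $V$ of level $b$, with $\gamma E\neq E$. Then $I_E$ contains no marked leg, and $1_E-1_{\gamma E}\in R_b$. If $b=0$, it follows that $E$ and $\gamma E$ are the only branches at two distinct vertices. If $b\geq1$, this element is separating, so the level $b$ is $\{V,\gamma V\}$. By \eqref{eq:inj}, the path to some marked leg passes through this level. Hence $\gamma V=V$, and $V$ has a third outgoing edge. It has no fourth one, because $1_E-1_{\gamma E}$ is separating. In particular $\gamma$ fixes all vertices off the cycle, and therefore all bounded edges off the cycle. So $E$ is an end, and $V$ is a fork when $b\geq1$.

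Thus $G$ is the group of automorphisms acting trivially on the cycle. Every automorphism fixes $V_0$, since $m(1)=0$. Any other automorphism therefore induces the reflection $V_m\mapsto V_{k-m}$, and then $u_{k+1-m}=-u_m$. As no $u_m$ vanishes, $k=2p$ is even. The previous paragraph describes the moved vertices, and composing with an element of $G$ gives $\iota$. All marked legs have $m(j)\in\{0,p\}$, so a relation among $u_1,\dots,u_p$ would give an element of $\ker\Psi_h$.
\end{proof}

\subsection{Real multiplicities}
Let $h$ be nondegenerate. Choose a generator $\eta_b$ of $R_b$ for each $b\geq1$, and a \emph{reference branch} at each $V_m$. The multiplicity \eqref{eq:mult} will not depend on these choices, by Proposition \ref{prop:real}.

Let $i\neq j$ be legs on the same branch. Their paths separate at some level $b\geq1$, along edges $E_i$ and $E_j$. We put
\[
\eta_{ji}=\eta_b(E_j)-\eta_b(E_i)\in\Q^\times,
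\]
and we write $i\succ j$ if $\eta_{ji}<0$. Legs on different branches are not compared.

Put $e_b=2$ if the level $b$ is a fork and $e_b=1$ otherwise, and let $\Lambda_h=\bigoplus_{b\geq1}e_b^{-1}\Z$. At a fork we have $w_{j,b}\in2M$. Hence $\Psi_h$ extends to the first of the following lattice maps, and the second is obtained by setting $l'=0$:
\[
\cT_h\colon M\oplus\Z^k\oplus\Lambda_h\longrightarrow W\oplus Q,\qquad
\cT'_h\colon M\oplus\Lambda_h\longrightarrow Q.
\]

\begin{definition}\label{def:split}
Let $I^+$ be the set of legs on the reference branches, and let $I^-=I\setminus I^+$. Suppose that each $V_m$ has at most two branches, and that the class $\epsilon_0$ of $\sum_{i\in I^-}v_i$ in $M/2M$ lies in $W/2W$. For a marked leg $j$, let $J_j$ be the set of legs $i$ in the same part $I^\pm$ as $j$ such that $m(i)<m(j)$ or $i\succ j$. Put
\[
\epsilon_j=\sum_{i\in J_j}v_i+\begin{cases}0&j\in I^+,\\ u_k&j\in I^-,\end{cases}
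\qquad
\Mult^{\rm split}_{\bP}(h)=\DR\big(\cT_h,(\epsilon_0,(\epsilon_j)_j+\sgn P)\big).
\]
If one of the two assumptions fails, put $\Mult^{\rm split}_{\bP}(h)=0$.
\end{definition}

\begin{definition}\label{def:fold}
Let $h$ be folded. An \emph{angle function} is an $\iota$-invariant map $\alpha$ from the set of branches to $[0,1)$ which is injective at each vertex, vanishes on the reference branch at $V_0$, and satisfies
\[
\delta(\alpha):=\sum_B\alpha(B)v_B\in M.
\]
Write $\alpha_i$ for its value on the branch of the leg $i$. For a marked leg $j$, let $J_j(\alpha)$ be the set of legs $i$ with $m(i)=m(j)$ such that $\alpha_i>\alpha_j$ or $i\succ j$. Put
\[
\epsilon_j(\alpha)=\sum_{i\in J_j(\alpha)}v_i+\begin{cases}0&m(j)=0,\\ \delta(\alpha)&m(j)=p,\end{cases}
\]
and
\[
\Mult^{\rm fold}_{\bP}(h)=\sum_\alpha\DR\big(\cT'_h,(\epsilon_j(\alpha))_j+\sgn P\big).
\]
\end{definition}

The last sum is finite, because the linear map $\delta$ is injective on real $\iota$-invariant functions vanishing on the reference branch at $V_0$. Indeed, since $R_0=0$, an element of its kernel takes a single value $c_m$ at each $V_m$. Then $2\sum_{m\leq p}(c_m-c_{m-1})u_m=0$, so all $c_m$ equal $c_0=0$.

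\section{From tropical curves to Tate curves}\label{sec:tate}

We first check that only admissible curves have lifts. We then describe all the lifts of a nondegenerate curve.

\begin{lemma}\label{lem:adm}
The tropicalization of a solution over $K$ is admissible.
\end{lemma}

\begin{proof}
Choose a leg $i_B$ on each branch $B$. For $i\in I_B$, the difference $x_i-x_{i_B}$ lies in the formal group of the Jacobian of $C$. Let $y_i\in K$ be its formal logarithm. In residue characteristic zero the logarithm is an isometric homomorphism. So $\nu(y_i-y_j)=r_b$ whenever $i$ and $j$ separate at a level $b\geq1$. Abel's theorem, applied to the pullbacks of the characters of $T$ which annihilate $W_0$, gives $\sum_iy_iv_i\in W_0\otimes K$.

Fix $b\geq1$. Group the legs according to the last edge $E$ of their path which leaves a level smaller than $b$. In each group, subtract one of the $y_i$ from all of them. As $v_E\in W_{b-1}$, the new sum $\sum y_iv_i$ lies in $W_{b-1}\otimes K$. The new $y_i$ have valuation at least $r_b$. The coefficient of $t^{r_b}$ in $y_i$ vanishes unless $E$ ends at level $b$. In that case it depends only on the next edge of the path, and it distinguishes these edges. We obtain a separating element of $R_b\otimes\C$. Being separating is a Zariski open condition, so $R_b$ contains one too.
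\end{proof}

Now let $h$ be nondegenerate and match $\bA$. A \emph{framed lift} is a solution over $K$ together with an isomorphism of its tropicalization with $h$. Let $\mathcal Z_h$ be the set of maps $\zeta$ from the branches to $\C^\times$ which are injective at each vertex, equal $1$ on the reference branches, and satisfy $\prod_B\zeta(B)^{v_B}\in T_W$. Since $R_0=0$, this set is finite and the values of $\zeta$ are roots of unity. Write $\zeta_i$ for the value on the branch of $i$. For $i\neq j$ put
\[
\kappa_{ji}=\begin{cases}
\zeta_j&m(i)>m(j),\\
-\zeta_i&m(i)<m(j),\\
\zeta_j-\zeta_i&m(i)=m(j),\text{ on different branches},\\
\zeta_j\eta_{ji}&\text{on the same branch},
\end{cases}
\]
and
\[
U^0_\zeta=\Big(\prod_i\zeta_i^{v_i},\ \Big(\zeta_j^{u_k}\prod_{i\neq j}\kappa_{ji}^{v_i}\Big)_{1\leq j\leq\ell}\Big)\in(W\oplus Q)\otimes\C^\times.
\]

\begin{proposition}\label{prop:lifts}
The framed lifts of $h$ are in bijection with the tuples
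\[
(\zeta,\hat c,\hat\tau,\hat\rho)\in\mathcal Z_h\times T(\C)\times(\C^\times)^k\times(\C^\times)^s
\]
such that
\begin{equation}\label{eq:binomial}
\Psi_h(\hat c,\hat\tau,\hat\rho)\cdot U^0_\zeta=(1,P).
\end{equation}
The bijection commutes with every automorphism of $\C$ that fixes $P$.
\end{proposition}

\begin{proof}
\emph{Uniformization.} Choose a reference leg on each reference branch. The curve of a framed lift has a unique Tate uniformization $K^\times/q^\Z$ such that the reference leg at $V_0$ corresponds to $1$ and $\nu$ increases along the oriented cycle. Here $\nu(q)=\sum l_m$. Represent $x_i$ by $z_i\in K^\times$ with $\nu(z_i)=l_1+\dots+l_{m(i)}$. There is a unique way to write
\[
q=\tau_1\cdots\tau_k,\qquad z_i=\tau_1\cdots\tau_{m(i)}\,\zeta_i\exp(y_i)
\]
with $\nu(\tau_m)=l_m$, $\zeta_i\in\C^\times$ and $\nu(y_i)>0$, and with $\zeta_i=1$, $y_i=0$ on the reference legs. Conversely, such data have skeleton $\Gamma$ exactly when $\zeta$ is a function of the branch, injective at each vertex, and
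\begin{equation}\label{eq:val}
\nu(y_i-y_j)=r_b\quad\text{whenever $i$ and $j$ separate at a level $b\geq1$.}
\end{equation}

Let $\theta(z)=(1-z)\prod_{e\geq1}(1-q^ez)(1-q^e/z)$, so that $\theta(qz)=-z^{-1}\theta(z)$. By the theory of theta functions on the Tate curve (see \cite{Sp}), the maps with the prescribed divisor are
\[
\varphi(z)=c\,z^u\prod_i\big(-z_i\,\theta(z/z_i)\big)^{v_i},\qquad c\in T(K),\quad u\in M,\quad q^u\prod_iz_i^{v_i}=1.
\]
The tropicalization of $\varphi$ has slope $u$ on the last edge of the cycle and sends $V_0$ to $\nu(c)$. So it equals $h$ if and only if $u=u_k$ and $\nu(c)=h(V_0)$. By \eqref{eq:um}, the periodicity condition becomes
\begin{equation}\label{eq:abel}
q^{u_k}\prod_iz_i^{v_i}=\prod_m\tau_m^{u_m}\cdot\prod_i\zeta_i^{v_i}\cdot\exp\Big(\sum_iy_iv_i\Big)=1.
\end{equation}

\emph{The obstruction equations.} Modulo $T_W$ the first factor of \eqref{eq:abel} disappears. Separating the leading coefficient from the rest, we get the two conditions
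\[
\zeta\in\mathcal Z_h\qquad\text{and}\qquad\sum_iy_iv_i\in W\otimes K.
\]
The second is a linear system over $\Q$. Its solutions vanishing on the reference legs form a space of dimension $D-k-n+\rk W$, which equals $s$ by \eqref{eq:dim} and Lemma \ref{lem:general}.

By the definition of $R_b$, the function $\sum_E\eta_b(E)1_{I_E}$ on $I$ becomes a solution after we add a rational combination of the $1_{I_{E'}}$, with $E'$ leaving levels smaller than $b$. Subtracting a function of $m(i)$, we obtain a solution $y^{(b)}\in\Q^I$ vanishing on the reference legs. If $i$ and $j$ separate at level $b$, then
\[
y_j^{(b)}-y_i^{(b)}=\eta_{ji}\neq0,\qquad y_j^{(b')}-y_i^{(b')}=0\quad(b'<b).
\]
So the $y^{(b)}$ form a basis of the solutions, and we can write $y=\sum_b\rho_by^{(b)}$. By descending induction on $b$, condition \eqref{eq:val} is equivalent to $\nu(\rho_b)=r_b$ for all $b$. The leading coefficient of $y_j-y_i$ is then $\hat\rho_b\eta_{ji}$.

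\emph{The remaining equations.} Fix $\zeta\in\mathcal Z_h$. The unknown is now a point $X=(c,\tau,\rho)$ of valuation $\lambda_h$. It must satisfy \eqref{eq:abel}, which has become an equation in $T_W$, and the incidence conditions. Call a factor \emph{negligible} if it is a power series with constant term $1$ in the $\tau_m$, $\rho_1$ and the ratios $\rho_{b+1}/\rho_b$. Up to negligible factors,
\begin{equation}\label{eq:eval}
\varphi(x_j)=c\,z_j^{u_k}\prod_{i\neq j}(z_j-z_i)^{v_i}.
\end{equation}
Again up to a negligible factor, $z_j-z_i$ equals $\kappa_{ji}\tau_1\cdots\tau_{\min(m(i),m(j))}$, multiplied by $\rho_b$ if $i$ and $j$ separate at a level $b\geq1$. By \eqref{eq:um}, the exponent of $\tau_m$ in \eqref{eq:eval} is $u_m$ for $m\leq m(j)$ and zero otherwise. The exponent of $\rho_b$ is $w_{j,b}$. The system therefore reads
\[
\Psi_h(X)\,U_\zeta(X)=(1,t^aP),
\]
where $U_\zeta$ is $U^0_\zeta$ times negligible factors. Lemma \ref{lem:hensel} gives the bijection. It is equivariant, because it consists in taking leading coefficients of coordinates defined over $\Q$.
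\end{proof}

\begin{lemma}\label{lem:noaut}
A lift of $h$ has no nontrivial automorphism.
\end{lemma}

\begin{proof}
Consider the component of the stable reduction containing $x_1$. By Lemma \ref{lem:aut}(i), a translate of $\varphi$ reduces there to a nonconstant monomial map $\Gm\to T$, and $x_1$ reduces to a point of $\Gm$. Hence $d\varphi\neq0$ at $x_1$. An automorphism has finite order, fixes $x_1$ and acts trivially on its tangent line, so it is the identity.
\end{proof}

\begin{remark}
It follows that $h$ has $\sharp\mathcal Z_h\cdot|\det\Psi_h|/|\Aut(h)|$ complex lifts. The complex multiplicities were first computed, by logarithmic methods, in \cite{CK}. If $P$ is rational, then \eqref{eq:binomial} is solved by radicals of cyclotomic numbers, so $\Aut(\C)$ acts on the lifts through a solvable group.
\end{remark}

\section{The tropical correspondence theorem for real elliptic curves}\label{sec:main}

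A real lift need not have a real framing, since conjugation may act on $h$ by a nontrivial automorphism. We treat the possibilities listed in Lemma \ref{lem:aut} in turn.

\begin{proposition}\label{prop:real}
A nondegenerate curve $h$ matching $\bA$ has exactly $\Mult^\R_{\bP}(h)$ lifts fixed by conjugation.
\end{proposition}

\begin{proof}
The lifts are the orbits of $\Aut(h)$ on the framed lifts, and this action commutes with conjugation. The number we want is therefore
\begin{equation}\label{eq:burnside}
\frac1{|\Aut(h)|}\,\sharp\{(x,\gamma)\mid x\text{ a framed lift},\ \gamma\in\Aut(h),\ \bar x=\gamma x\}.
\end{equation}
Let $\hat\varphi_j$ be the leading coefficient of $\varphi(x_j)$. By Proposition \ref{prop:lifts} and \eqref{eq:eval}, a framed lift is determined by $\hat q$, the $\hat z_i$, the $\hat\rho_b$ and $\hat\varphi_1$. Recall that $\hat\rho_b\eta_{ji}$ is the leading coefficient of $\log(z_j/z_i)$ when $i,j$ separate at level $b$. Hence the exchange at a fork of level $b$ changes the sign of $\hat\rho_b$ and fixes the other data. The reflection $\iota$ inverts the Tate coordinate. So it fixes $\hat q$ and $\hat\varphi_1$, changes the sign of every $\hat\rho_b$, and replaces $\hat z_i$ by $1/\hat z_i$ if $m(i)=0$ and by $\hat q/\hat z_{\iota i}$ otherwise.

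\emph{Pairs with $\gamma\in G$.} We have $\bar x\in Gx$ if and only if $\zeta$, $\hat c$, $\hat\tau$ and the powers $\hat\rho_b^{e_b}$ are real, and then $\gamma$ is unique. A real $\zeta\in\mathcal Z_h$ takes values $\pm1$, so it must equal $\pm1$ on $I^\pm$. It exists exactly under the two assumptions of Definition \ref{def:split}. The first component of $U^0_\zeta$ then has sign $\epsilon_0$. Since $\sum v_i=0$, we may replace $\kappa_{ji}$ by $\kappa_{ji}/\zeta_j$ in $U^0_\zeta$. This number is negative exactly when $i\in J_j$, so the component of index $j$ has sign $\epsilon_j$.

In the variables $\hat c,\hat\tau,\hat\rho_b^{e_b}$, the monomial map in \eqref{eq:binomial} is $\cT_h$. Each value of these variables comes from $2^f$ values of $\hat\rho$. By Lemma \ref{lem:hensel}, there are $2^f\Mult^{\rm split}_{\bP}(h)$ pairs.

\emph{Pairs with $\gamma\in\iota G$.} Put $\sigma_b=\hat\rho_b/\ii$. We have $\bar x\in\iota Gx$ if and only if $\hat q$, $\hat\varphi_1$ and the $\sigma_b^{e_b}$ are real and
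\[
|\hat z_i|=1\quad(m(i)=0),\qquad\overline{\hat z_i}\,\hat z_{\iota i}=\hat q\quad(m(i)\neq0).
\]
Again $\gamma$ is then unique. A leg with $m(i)=p$ shows that $\hat q>0$. Write $\arg\hat z_i=2\pi\alpha_i$ with $\alpha_i\in[0,1)$. As $|\zeta_i|=1$, the displayed conditions amount to $\hat q>0$, the $\iota$-invariance of $\alpha$, and $|\hat\tau_m|=|\hat\tau_{k+1-m}|$. The last equalities give $\prod|\hat\tau_m|^{u_m}=1$. So the leading part of \eqref{eq:abel} says precisely that $\delta(\alpha)\in M$, and it implies that $\prod\zeta_i^{v_i}\in T_W$. Thus $\alpha$ ranges over the angle functions.

Fix $\alpha$. The remaining unknowns are $\hat c$, $|\hat\tau_1|,\dots,|\hat\tau_p|$ and the $\sigma_b$. Let $j$ be a marked leg and $m=m(j)\in\{0,p\}$. Take the leading coefficient of $z_j-z_i$, and divide it by $\sigma_b$ if $i,j$ separate at a level $b\geq1$. Its argument is $\pi\phi_{ji}$, where
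\[
\phi_{ji}=\begin{cases}
2\alpha_j&m(i)>m,\\
2\alpha_i+1&m(i)<m,\\
\alpha_i+\alpha_j+\frac12&m(i)=m,\ i\notin J_j(\alpha),\\
\alpha_i+\alpha_j+\frac32&i\in J_j(\alpha).
\end{cases}
\]
For two different branches at $V_m$, this follows from
\[
e^{2\pi\ii\alpha_j}-e^{2\pi\ii\alpha_i}=2\ii\,e^{\pi\ii(\alpha_i+\alpha_j)}\sin\pi(\alpha_j-\alpha_i).
\]
The total phase in \eqref{eq:eval}, apart from $\hat c$ and the $\sigma_b$, is $\pi\Phi_j$ with $\Phi_j=2\alpha_ju_k+\sum_i\phi_{ji}v_i$. By \eqref{eq:um}, the terms containing $\alpha_j$ add up to $\alpha_j(u_m+u_{m+1})=0$. Put $\Phi=\sum_{m(i)=0}(\alpha_i+\frac12)v_i$. For $m=0$ we get $\Phi_j-\Phi=\sum_{J_j(\alpha)}v_i$. For $m=p$ there is the additional term
\[
\sum_{m(i)\in\{0,p\}}(\alpha_i+\tfrac12)v_i+\sum_{0<m(i)<p}(2\alpha_i+1)v_i=\sum_{i\in I}(\alpha_i+\tfrac12)v_i=\delta(\alpha),
\]
where we used $\iota$-invariance. In both cases $\Phi_j-\Phi=\epsilon_j(\alpha)$. Setting $c'=\hat c\exp(\pi\ii\,\Phi)$, we find
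\[
\hat\varphi_j=\chi_j\,c'\prod_{m'\leq m(j)}|\hat\tau_{m'}|^{u_{m'}}\prod_b\sigma_b^{w_{j,b}},
\]
where $\chi_j\in T(\R)$ is a constant of sign $\epsilon_j(\alpha)$. In particular $\hat\varphi_1$ is real if and only if $c'$ is real.

It remains to impose $(\hat\varphi_j)_j=P$ in $Q\otimes\R^\times$. Since $u_1,\dots,u_p$ are independent, the subspace $\{l'_m=l'_{k+1-m}\}$ is the kernel of the first component of $\Psi_h\otimes\R$. It therefore maps isomorphically onto $Q_\R$, and the absolute values of the unknowns exist and are unique. The signs of $c'$ and of the $\sigma_b^{e_b}$ can be chosen in $\DR(\cT'_h,(\epsilon_j(\alpha))_j+\sgn P)$ ways. Summing over $\alpha$, we find $2^f\Mult^{\rm fold}_{\bP}(h)$ pairs.

The group $\Aut(h)$ has order $2^{f+1}$ if $h$ is folded and $2^f$ otherwise. So \eqref{eq:burnside} equals \eqref{eq:mult}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g=1$, let $\Delta$ span $M_\Q$, and let $\bA$ be general. For every $\bP$ and all small $t>0$, there are finitely many solutions, and $N^\R_t=\sum_{h\in\mathfrak T(\bA)}\Mult^\R_{\bP}(h)$.
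\end{theorem}

\begin{proof}
By Lemma \ref{lem:adm}, every solution over $K$ lifts an element of the finite set $\mathfrak T(\bA)$. By Proposition \ref{prop:lifts} and Lemma \ref{lem:noaut}, there are finitely many solutions over $K$, and they have no automorphisms. Now apply Lemma \ref{lem:transfer} and Proposition \ref{prop:real}.
\end{proof}

\begin{example}\label{ex}
Let $n=3$ and $\Delta=\{(-1,\pm2,0),(1,0,\pm2)\}$, with two point constraints. Let $h$ have two edges of slope $(1,0,0)$ from $V_0$ to $V_1$. Attach the first two ends to $V_0$ and the last two to $V_1$. Put the marked legs on the ends $(-1,2,0)$ and $(1,0,2)$, at different distances from the cycle. This curve is superabundant, nondegenerate and folded. It has two angle functions, with $\delta=(0,-1,\pm1)$.

Write $t^{a_2-a_1}P_2/P_1=(\xi_1,\xi_2,\xi_3)$. The split multiplicity is $4$ if $\xi_2,\xi_3>0$ and zero otherwise. The folded multiplicity is $4$ if $\xi_2,\xi_3<0$ and zero otherwise. So $h$ has two real lifts if $\xi_2\xi_3>0$, and none if $\xi_2\xi_3<0$.

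This can be checked directly. The two lifts are double covers of the $x$-line,
\[
X_1^2=c_1\frac{(x-b_3)(x-b_4)}{(x-b_1)(x-b_2)},\qquad X_2=c_2\frac{x-b_1}{x-b_2},\qquad X_3=c_3\frac{x-b_3}{x-b_4},
\]
with the marked points over $\infty$ and $0$. The constraints give $b_1=\xi_2b_2$, $b_3=\xi_3b_4$ and $(b_4/b_2)^2=\xi_1^2\xi_2/\xi_3$.
\end{example}

\begin{remark}
In \cite{AB} the edge weights appear as separate factors, whereas here they are part of $\cT_h$. When comparing the formulas, one should note that the arXiv version of \cite{AB} contains the full weight of each marked edge as a factor, which overcounts. For instance, for $g=0$ and $\Delta=\{(-3,0),(0,-1),(3,1)\}$ with points on the first two ends, that factor is $3$. The three curves correspond to the cube roots of a real number, so only one of them is real. Our proofs do not use the results of \cite{AB}.
\end{remark}

\section{Counts of real curves of arbitrary genus}\label{sec:all}

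We now allow any $g$ and $\Delta$. The coordinates of \S\ref{sec:tate} are replaced by coordinates at the corners of a normal crossings compactification.

\begin{theorem}\label{thm:all}
There are finitely many families $h_\beta$ and vectors $\epsilon_\beta$, depending only on $(g,\Delta,\ell)$, for which the formula of Theorem \ref{thm:B} holds. The edge lengths of $h_\beta(\lambda)$ are linear in $\lambda$, and the term $(\beta,\lambda)$ counts real lifts of $h_\beta(\lambda)$.
\end{theorem}

\begin{proof}
Let $\cM$ be the stack over $\R$ of tuples $(C,x_1,\dots,x_\ell,\varphi)$, without incidence conditions. After labelling the ends, it is a $T$-torsor over a locus in $\cM_{g,|I|}$ which is locally defined by $ng$ equations. So all its components have dimension at least $D$. The general point of each has no automorphisms, because $\Aut(C,\varphi)$ is finite and $x_1$ moves freely. Choose a smooth quasi-projective scheme $\cM^\circ$ which is open and dense in the reduced union of the $D$-dimensional components and is disjoint from the other components.

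Consider the evaluation map $\cM\to Q\otimes\Gm$. Components of dimension greater than $D$ contain no isolated points of its fibres. Hence, away from the zeros of some nonzero Laurent polynomial, the isolated points of a fibre are exactly its points in $\cM^\circ$. If $a$ gives distinct weights to the monomials of this polynomial, then $t^aP$ is not a zero of it, whatever $P$ is.

Choose a smooth projective real compactification of $\cM^\circ$ with normal crossings boundary, which maps to the coarse space of stable pointed curves with unlabelled ends. At a point $\beta$, take local coordinates $f_1,\dots,f_D$ in which the boundary is $f_1\cdots f_e=0$. Then
\[
\varphi(x_j)=U_j\prod_{i\leq e}f_i^{\,m_{ij}},
\]
with $m_{ij}\in M$ and $U_j$ a regular map to $T$. Only finitely many matrices $(m_{ij})$ occur. If a solution over $K$ specializes to $\beta$, then $a$ lies in the span of the $e$ vectors $(m_{ij})_j\in Q$. For $a$ outside finitely many hyperplanes, it follows that $e=D$ and that these vectors are independent. If the solution is real, then $\beta$ is real. Conjugation permutes the boundary branches at $\beta$ and preserves their vectors, which are distinct. So each branch is real.

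Let $\beta$ range over the finitely many real points lying on $D$ real branches, and take the $f_i$ real. Let $\cT_\beta$ be given by $(m_{ij})$, and let $\epsilon_\beta=(\sgn U_j(\beta))_j$. The $K$-points of $\cM^\circ$ specializing to $\beta$ correspond to the values of $(f_i)$ with valuation $\lambda\in\Q_{>0}^D$. Lemmas \ref{lem:hensel} and \ref{lem:transfer} now give the formula, with the sum taken over the pairs such that $\cT_\beta(\lambda)=a$.

It remains to see that $(\beta,\lambda)$ determines the tropicalization. The coarse space is locally a finite quotient of a versal deformation space. After extracting roots of the $f_i$, our map lifts to that space away from the boundary, and the lift extends by Riemann's extension theorem. The smoothing parameters of the nodes vanish only on the boundary, so they are monomials times units. The edge lengths are therefore linear in $\lambda$. Together with the position of one marked leg, they determine $h_\beta(\lambda)$.
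\end{proof}

\section{Number fields and superabundant curves of higher genus}\label{sec:univ}

In genus one, a cluster of ends far from the cycle satisfies linear equations. In genus $g$ it satisfies equations of degrees $1,\dots,g$. We show that these equations can define any number field, and that they occur in enumerative problems.

\subsection{Systems of power sums}
Let $g\geq2$, $r\geq1$ and $N=gr+2$, and let $\bar v_0,\dots,\bar v_{N-1}\in\Z^r$ have sum zero. Let $Y$ be the $\Q$-scheme of tuples of pairwise distinct points $y_0=0$, $y_1=1$, $y_2,\dots,y_{N-1}$ satisfying
\begin{equation}\label{eq:power}
\sum_iy_i^k\,\bar v_i=0\qquad(1\leq k\leq g).
\end{equation}
These are $gr$ equations in $gr$ unknowns. Suppose also given disjoint subsets of $\{2,\dots,N-1\}$, called \emph{packets}, on each of which $\bar v_i$ is constant. The product $\mathfrak S$ of their symmetric groups acts freely on $Y$.

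\begin{lemma}\label{lem:power}
For every $g\geq2$ and every number field $F$, these data can be chosen so that $Y/\mathfrak S\simeq\Spec F$.
\end{lemma}

\begin{proof}
A \emph{row} is a rational vector $(c_i)$ with sum zero. It imposes the equations $\sum c_iy_i^k=0$ for $1\leq k\leq g$. This system is invariant under translation of the $y_i$, and it is equivalent to $\prod(1-y_iu)^{c_i}\equiv1\bmod u^{g+1}$. We add points and rows step by step. At the end we clear denominators and take the columns as the $\bar v_i$.

Write $F=\Q[x]/(f)$, with $f$ monic of degree $d$ and with a root $\xi\neq0,1$. We start with the three \emph{named} points $0,1,x$. Until the last step, the solution scheme modulo permutations of the packets will be an open subset of the $x$-line. We must make sure that it contains $\xi$, that is, that all the points are distinct at $x=\xi$.

\emph{Two moves.} Take a named point $o$ and a series $H=\sum H_ku^k=\prod(1-(y_i-o)u)^{c_i}$ formed from other named points. A \emph{move} adds a named point $y$, a packet $\vartheta_1,\dots,\vartheta_{g-1}$, and the row
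\begin{equation}\label{eq:move}
(1-(y-o)u)\,H(u)\equiv\prod_e(1-(\vartheta_e-o)u)\mod u^{g+1},
\end{equation}
where the coefficient of $o$ is chosen to make the sum zero. This row says that $H_g=(y-o)H_{g-1}$, and it prescribes the elementary symmetric functions of the packet. Let $\kappa\in\Q\setminus\{0,\dots,g-2\}$, and put $\lambda=(g-1-\kappa)/g$ and $c=(g-2-\kappa)/(g-1)$. We use two cases.
\begin{enumerate}
\item[(A)] $H=(1-(p-o)u)^\kappa$, for a named point $p$. Then $y=o+\lambda(p-o)$.
\item[(B)] $o=0$ and $H=(1-xu)(1-u)^\kappa$. Then $(y-c)(x-c)=c(c-\lambda)$.
\end{enumerate}

Put $x=\xi$ and let $|\kappa|\to\infty$. Let $w=p-o$ in case (A) and $w=1$ in case (B). Then $H(u/(\kappa w))\to e^{-u}$. So the $g$ new points have the form $o+\kappa w\omega$, where $\omega$ tends to one of the numbers $\omega_0=-1/g,\omega_1,\dots,\omega_{g-1}$ defined by
\[
(1-\omega_0u)\,e^{-u}\prod_{e\geq1}(1-\omega_eu)^{-1}\equiv1\mod u^{g+1}.
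\]
The logarithmic differential of the left side has a zero of order at least $g$, hence at least $g+2$ poles counted with multiplicity. It has a double pole at $\infty$, and its other poles are simple. So the $\omega_e$ are nonzero and distinct. For large $|\kappa|$, the new points are therefore distinct from each other and from the old ones. In case (A) distinctness is the nonvanishing of a polynomial in $\lambda$, so it holds for all but finitely many $\lambda$. The same count of poles shows that in case (A), for $\kappa\notin\Z$, the $g+2$ points $o,p,y,\vartheta_e$ are always distinct.

\emph{Step 1.} Apply (B) $d$ times, with rapidly growing $\kappa$. We obtain named points $p_k=c_k+c'_k/(x-c_k)$, with distinct $c_k$ and nonzero $c'_k$. Put $p_0=1$. By partial fractions,
\[
\frac{f(x)}{\prod_k(x-c_k)}=\sum_{k=0}^d\beta_kp_k-\beta'
\]
with all $\beta_k$ and $\beta'$ in $\Q^\times$; here we use that $\beta_0$ and $\beta'$ can be shifted together. Let $S_j=\sum_{k\leq j}\beta_kp_k$. For $j<d$, $S_j$ has a nonzero numerator of degree less than $d$, so $S_j(\xi)\neq0$. Also $S_d(\xi)=\beta'\neq0$.

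\emph{Step 2.} We construct by induction a named point which is a nonzero rational multiple of $S_j$. For $j=0$ take $p_0$. Let $o$ be such a point for $j-1$, and choose $\beta\in\Q^\times$ with $\beta p_j+o$ proportional to $S_j$. For large $\lambda\in\Q$, put $\mu=\beta(1-\lambda)/\lambda$. A move (A) with origin $0$ produces $\mu p_j$. A second one, with origin $o$, produces
\[
o+\lambda(\mu p_j-o)=(1-\lambda)(\beta p_j+o).
\]
The first move preserves distinctness for all but finitely many $\lambda$, and its points stay bounded as $\lambda\to\infty$. In the second move $w$ tends to $-(\beta p_j+o)$, which is nonzero at $\xi$. So it too preserves distinctness for large $\lambda$.

\emph{Step 3.} Let $p$ be the last point constructed. Then $p(\xi)$ is rational, and it tends to infinity with the last parameter of Step 2. Add a row of type (A) for $p$, with origin $0$ and ratio $1/p(\xi)$, in which the existing point $1$ plays the role of $y$. Only the packet is new. The row imposes $p(x)=p(\xi)$, which is the equation $f(x)=0$ up to a unit.

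Here $\kappa=g-1-g/p(\xi)$ is not an integer, so the points of the packet differ from each other and from $p(\xi)$. As $p(\xi)\to\infty$, we have $\kappa\to g-1$, and \eqref{eq:move} shows that their ratios to $p(\xi)$ tend to $1$. For every other point, this ratio tends to $0$ or to some $\omega_e/\omega_0\neq1$. So all the points are distinct when the last parameter is large.

We conclude that $Y/\mathfrak S=\Spec F$. With $r$ rows we have used $3+gr-1=N$ points.
\end{proof}

\subsection{From power sums to lifts}

\begin{proposition}\label{prop:cluster}
Suppose that $Y$ is finite and reduced. Let $n=r+2$ and take all $P_j=1$. There are $\Delta$ and $(L_j)$ such that, for a Zariski dense set of $a$, some tropical curve of genus $g$ has only isolated lifts, and these are in $\Aut(\C)$-equivariant bijection with $Y(\C)/\mathfrak S$.
\end{proposition}

\begin{proof}
\emph{A plane curve.} Let $\mathbf e_1,\mathbf e_2$ be the basis of $\Z^2$. Let $\Delta'$ contain each of $\pm\mathbf e_1$ twice and each of $\pm\mathbf e_2$ exactly $g+1$ times. It corresponds to the linear system of bidegree $(2,g+1)$ on $\mathbb P^1\times\mathbb P^1$, which has dimension $3g+5$ and genus $g$. Put $\ell=3g+6$, and choose $a'_1,\dots,a'_{\ell-1}\in\Q^2$ outside finitely many hyperplanes. As in the proof of Theorem \ref{thm:all}, the points $t^{a'_j}$ then avoid any given proper closed condition. So they lie on a unique member $C'$ of the system, which is smooth and transverse to the boundary. It is the only solution of the plane problem, and it is a reduced point of the solution scheme, since the conditions are linear.

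By \cite[Proposition 4.11]{Mi}, the tropicalization $h'\colon\Gamma'\to\R^2$ of $C'$ is a simple tropical curve of genus $g$. In particular it has no automorphisms. Label its ends, and let $*$ be an end of slope $\mathbf e_1$. The first coordinate has degree two on $C'$ and is unramified at $x_*$, so $x_*$ is not a Weierstrass point.

\emph{The tropical curve.} Let $M=\Z^2\oplus\Z^r$. Choose nonzero vectors $v_i=(v'_i,\bar v_i)$, $0\leq i<N$, with $v'_0=\mathbf e_2$ and $\sum v'_i=\mathbf e_1$, such that two of them are equal exactly when their indices lie in the same packet. Replace the end $*$ by an edge of length $l_1$ leading to a vertex $V$, and attach to $V$ ends of slopes $v_i$. Put the marked leg $\ell$ on the end $v_0$, at distance $l_2$ from $V$. This gives a metric graph $\Gamma(l_1,l_2)$ and, after an arbitrary translation along $\Q^r$, a tropical curve $h$ with $\Aut(h)=\mathfrak S$.

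Let $A_j=\{a'_j\}\times\Q^r$ for $j<\ell$, and let $A_\ell$ be the point $(a'_\ell,a''_\ell)$ to which $h$ sends the last leg. Then $a'_\ell$ is $(l_1,l_2)$ plus a constant, and $\rk Q=6g+12+r=D$. We prove the statement for all sufficiently large $l_1,l_2$. The resulting values of $a$ are Zariski dense.

\emph{A local model.} We label all the ends and work over $K$. Call $z_i$ the special point of slope $v_i$. Let $B$ be the moduli space of smooth pointed curves of the plane problem, and let $[C']\in B$. Let $\widetilde B\subset\overline{\cM}_{g,|I|}$ be the open subset where the only nodes allowed are those corresponding to the edges of lengths $l_1$ and $l_2$. Both spaces are schemes, as there are more than $2g+2$ special points on the component of genus $g$. Taking $x_*=z_0$ gives a map $\widetilde B\to B$.

Let $\varphi'$ denote the first two coordinates of $\varphi$. Let $Z'\subset\widetilde B$ be defined by the existence of $\varphi'$ and by the conditions $\varphi'(x_j)=t^{a'_j}$, $j<\ell$, the first of which normalizes $\varphi'$. On a nodal curve we read these conditions after contracting the rational tails. Locally they are $2g+2(\ell-2)=\dim B$ equations. Let $Z\subset Z'$ be the closure of the locus of smooth curves on which $\sum\bar v_i[z_i]$ is principal as well.

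Consider a curve with two nodes lying over $[C']$. Let $\varsigma$ be a local coordinate on the universal curve over $B$ vanishing along $x_*$, and write
\[
\varsigma(z_i)=\varepsilon_1y_i,\qquad\varsigma(x_\ell)=\varepsilon_1\varepsilon_2,\qquad y_0=0,\quad y_1=1.
\]
Together with coordinates on $B$, the functions $y_2,\dots,y_{N-1},\varepsilon_1,\varepsilon_2$ are local coordinates on $\widetilde B$. For $\varepsilon_1=0$, the equations of $Z'$ define the reduced point $[C']$ of $B$. Hence $(y,\varepsilon_1,\varepsilon_2)$ are local coordinates on $Z'$.

As $x_*$ is not a Weierstrass point, near $[C']$ there is a basis of differentials of the form $(k\varsigma^{k-1}+O(\varsigma^g))\,d\varsigma$, $1\leq k\leq g$. Integrating them, Abel's condition for $\sum\bar v_i[z_i]$ becomes
\[
\varepsilon_1^k\Big(\sum_iy_i^k\,\bar v_i+O(\varepsilon_1)\Big)=0\qquad(1\leq k\leq g).
\]
The system \eqref{eq:power} has invertible Jacobian along $Y$, because $Y$ is finite and reduced. Therefore the points of $Z$ with two nodes over $[C']$ are exactly those of $Y(K)=Y(\C)$. At each of them $Z$ is smooth, with coordinates $\varepsilon_1,\varepsilon_2$. Near $x_*$, the map $\varphi'$ is a unit times $\prod(\varsigma-\varepsilon_1y_i)^{v'_i}$. Hence
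\[
\varphi'(x_\ell)=(\text{unit}\cdot\varepsilon_1,\ \text{unit}\cdot\varepsilon_2),
\]
and this evaluation extends to a map to $\mathbb A^2$ which is \'etale at the points of $Y(\C)$.

\emph{The lifts.} We pass to Berkovich spaces over the completion of $K$. The points $y\in Y(\C)$ have disjoint neighbourhoods $O_y\subset Z^{\rm an}$ which $\varphi'(x_\ell)$ maps isomorphically onto a small polydisc. If they are small enough, every point of $O_y$ has a skeleton of the form $\Gamma(l'_1,l'_2)$, and the configuration on the component $V$ of its reduction is $y$. For large $l_1,l_2$, each $O_y$ contains exactly one point with $\varphi'(x_\ell)=t^{a'_\ell}$. Taking valuations shows that $l'_i=l_i$ at this point. The last constraint determines the other $r$ coordinates of $\varphi$. We obtain a labelled lift of $h$, which is isolated and hence defined over $K$.

There are no other labelled lifts. Indeed, let $\Omega_R$ be the set of points of $Z^{\rm an}$ with labelled skeleton $\Gamma(l'_1,l'_2)$, where $R\leq l'_1,l'_2\leq\infty$. It is compact, because the tropicalization map of $\overline{\cM}{}_{g,|I|}^{\rm an}$ is continuous \cite{ACP}, all curves with these skeletons lie in $\widetilde B^{\rm an}$, and $Z$ is closed in $\widetilde B$. A point of $\bigcap_R\Omega_R$ has two nodes and lies over a labelled plane solution with skeleton $\Gamma'$. This solution is $[C']$, since $h'$ has no automorphisms. So $\bigcap_R\Omega_R=Y(\C)$, and $\Omega_R\subset\bigcup_yO_y$ for large $R$.

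Thus, for large $l_1,l_2$, taking the configuration on the component $V$ is a bijection from the labelled lifts to $Y(\C)$. It commutes with $\Aut(\C)$ and with $\mathfrak S$. Forgetting the labels gives the result.
\end{proof}

\begin{theorem}\label{thm:univ}
Statements {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:C} hold.
\end{theorem}

\begin{proof}
For (i), take $Y$ as in Lemma \ref{lem:power}. It is finite \'etale over $\Spec F$, hence reduced, and Proposition \ref{prop:cluster} applies.

For (ii) we use a theorem of Lenstra \cite[Theorem II.4]{Sc}: if $\gamma$ is nontrivial on $\overline\Q$, there is a polynomial $f\in\overline\Q[z]$ with critical values in $\{0,1\}$ such that $\gamma(f)$ is not obtained from $f$ by an affine change of variable. Its degree is at least $3$, and we call it $g+1$. By the Riemann--Hurwitz formula, $f(f-1)$ has $g+2$ distinct roots $y_i$. We may assume that $y_0=0$ and $y_1=1$. Write
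\[
\frac{f}{f-1}=\prod_i(z-y_i)^{\bar v_i}=1+O(z^{-g-1}),\qquad\bar v_i\in\Z\setminus\{0\}.
\]
Then $y$ solves \eqref{eq:power} with $r=1$. As $y$ determines $f$, it is moved by $\gamma$. At every point of $Y$, the Jacobian of \eqref{eq:power} is a nonzero multiple of a Vandermonde determinant, so $Y$ is finite and reduced. Proposition \ref{prop:cluster}, with no packets, completes the proof.
\end{proof}

\end{document}
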